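\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\def\geq{\geqslant}
\def\leq{\leqslant}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}

\begin{document}

\title[Surfaces with the maximal number of nodes]{Surfaces with the maximal number of nodes in threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complex projective threefold, $L$ an ample line bundle on $X$, and $\mu(X,L)$ the maximal number of nodes of a nodal surface in $|L|$. When $K_X+L$ is nef, Miyaoka's inequality bounds $\mu(X,L)$ by a Chern number of $(X,L)$. We prove that this bound is the exact value of $\mu(X,L)$ for two infinite families of pairs with $K_X+L$ ample. In particular, for all $g_1,g_2,g_3\geq 2$ there is a product $X$ of three curves of these genera with $\mu(X,2K_X)=224\prod(g_i-1)$. We then show that the bound is asymptotically sharp on threefolds of Picard number one: for every even $d$ there is a smooth double solid $X$, branched in degree $d$, with $\mu(X,\cO_X(d))=\frac53d^3+O(d^2)$. Finally, for a general hypersurface $X\subset\PP^4$ of degree $h\geq 5d$, we describe all the $\delta$ for which $|\cO_X(d)|$ contains a $\delta$--nodal surface.
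\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about the number of nodes that a surface can acquire while moving in a linear system $|L|$ on a smooth complex projective threefold $X$. Ciliberto and Galati pose two problems on the Severi varieties $V^{X,|L|}_\delta$ of $\delta$--nodal surfaces in $|L|$ (see \cite[Problems 4.2 and 4.3]{CG}). The first is to find the largest $\delta$ for which $V^{X,|L|}_\delta$ is non--empty; we call this number $\mu(X,L)$. The second is to find the largest $\delta$ for which there is a regular component. They contribute to the second problem for $\PP^3$ and for general hypersurfaces in $\PP^4$ (see also \cite{SW} for $\PP^n$). Here we deal with the first.

For $X=\PP^3$ the number $\mu(d)=\mu(\PP^3,\cO_{\PP^3}(d))$ is known for $d\leq 6$ (see \cite{La}). For large $d$ it lies between Chmutov's lower bound $\frac5{12}d^3+O(d^2)$ and Miyaoka's upper bound $\frac49d(d-1)^2$ (see \cite{Ch,Mi}). Miyaoka's inequality applies to every pair $(X,L)$ with $K_X+L$ nef, and it is the main general restriction on $\mu(X,L)$. It is therefore natural to ask whether it ever gives the true answer. It does for Kummer quartics. For surfaces of general type, equality means that the surface is a quotient of the complex ball. Singular ball quotients are known (see \cite{BHH} and, for recent examples, \cite{LX,RR}), but here one needs a ball quotient which has only nodes and is an ample divisor in a smooth threefold. We know of no earlier pair with $L$ and $K_X+L$ ample for which the bound was shown to be attained, nor of a sequence of such pairs for which it was shown to be asymptotically sharp. We produce both.

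In Section \ref{sec:bound} we write Miyaoka's bound in terms of $(X,L)$. Section \ref{sec:constr} contains the constructions. They start from an equation $y_1y_2y_3=1$, where each $y_i$ is a function on a curve whose finite critical values are the fourth roots of unity.

The main results are in Section \ref{sec:appl}. We prove that Miyaoka's bound is the exact value of $\mu(X,L)$ for the bicanonical system on suitable products of three curves of arbitrary genera $g_i\geq2$ (see Theorem \ref{thm:curves}), and for an infinite family of double covers of abelian threefolds (see Theorem \ref{thm:abelian}). These threefolds have large fundamental groups and Picard numbers, but asymptotically neither feature is needed. For every even $d\geq4$ we find a smooth double solid $X$, branched in degree $d$, such that
$$
\frac{(d-1)(5d^2-7d+6)}3\leq\mu(X,\cO_X(d))\leq\frac{d(15d^2-24d+8)}9,
$$
and both sides are $\frac53d^3+O(d^2)$ (see Theorem \ref{thm:solids}). The same sharpness holds on double covers of any smooth projective threefold (see Corollary \ref{cor:any}). The asymptotics of $\mu(d)$ itself are not settled here.

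Section \ref{sec:P4} treats general hypersurfaces $X\subset\PP^4$ of degree $h\geq5d$, where the answer is of a different kind. We show that the $\delta$ for which $V_\delta^{X,|\cO_X(d)|}\neq\emptyset$ form a union of intervals $[hk,hk+n_k(d)]$, one for each number $k$ of nodes occurring on a surface of degree $d$ in $\PP^3$ (see Theorem \ref{thm:general}). For large $h$ this set has gaps, and its maximum is $h\mu(d)$ plus a constant.

Several ingredients have a history. Matching the critical values of functions of separate variables is Chmutov's method \cite{Ch}, and equating a square with a product of linear forms is B. Segre's \cite{Se}. Symmetric products of Latt\`es maps are familiar in complex dynamics (see \cite{GHK}). The lattice underlying our extremal surfaces is in the list of Deligne and Mostow \cite{DM}; what is new is the realization of the quotients by some of its subgroups as nodal ample divisors. Section \ref{sec:P4} uses the variational method of Xu \cite{Xu}, together with the remark of Chiantini and Ciliberto \cite{CC} that cones cut out superabundant families.
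\medskip

{\bf Notation}: we work over $\mathbb C$. A {\it node} is an $A_1$--singularity, and a surface is {\it $\delta$--nodal} if it has $\delta$ nodes and no other singularity. A critical point of a map between curves is {\it simple} if its ramification index is $2$. We set $U=\{\pm1,\pm\sqrt{-1}\}$.

\section{Miyaoka's bound for surfaces in a threefold}\label{sec:bound}

\subsection{The problem} Let $X$ be a smooth irreducible projective threefold and $L$ an ample, globally generated line bundle on $X$. Let $V_\delta^{X,|L|}\subset|L|$ be the locus of $\delta$--nodal surfaces.

\begin{problem}[{\cite[Problem 4.2]{CG}}]
Compute $\mu(X,L)=\max\{\delta: V_\delta^{X,|L|}\neq\emptyset\}$.
\end{problem}

\subsection{The bound} We use the following case of the main result of \cite{Mi}.

\begin{theorem}[Miyaoka]\label{thm:miyaoka}
Let $S$ be a $\delta$--nodal projective surface with $K_S$ nef, and let $\tilde S$ be its minimal resolution. Then $\frac32\delta\leq c_2(\tilde S)-\frac13K_{\tilde S}^2$.
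\end{theorem}

\begin{corollary}\label{cor:bound}
If $K_X+L$ is nef, then $\mu(X,L)\leq m(X,L)$, where
\begin{equation}\label{eq:m}
m(X,L):=\frac29\,L\cdot\big(3c_2(X)+(K_X+L)(2L-K_X)\big).
\end{equation}
\end{corollary}

\begin{proof}
Let $S\in|L|$ be nodal and let $S'\in|L|$ be smooth. Since nodes are rational double points, $\tilde S$ and $S'$ have the same $K^2$ and $\chi(\cO)$, hence the same $c_2$ by Noether's formula. So
$$
K_{\tilde S}^2=L\cdot(K_X+L)^2,\qquad c_2(\tilde S)=L\cdot\big(c_2(X)+L(K_X+L)\big),
$$
and Theorem \ref{thm:miyaoka} gives the assertion.
\end{proof}

\begin{remark}\label{rem:ball}
If $K_X+L$ is ample and $S\in|L|$ is $m(X,L)$--nodal, then $S$ is the quotient of the unit ball of $\mathbb C^2$ by a cocompact lattice acting freely in codimension one (see \cite{KNS,CGG}). This fact is not used in the proofs below.
\end{remark}

\subsection{Double covers} Let $Z$ be a smooth projective threefold and $M$ an ample line bundle on $Z$ with $2M$ globally generated. Let $\pi:X\to Z$ be the double cover branched along a smooth member of $|2M|$.

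\begin{lemma}\label{lm:chern}
If $K_Z+3M$ is nef, then
$$
\mu(X,2\pi^*M)\leq m(X,2\pi^*M)=\frac89\,M\cdot\big(15M^2+3K_ZM+3c_2(Z)-K_Z^2\big).
$$
\end{lemma}

\begin{proof}
The threefold $X$ is a divisor in the total space of $M$, with normal bundle $2\pi^*M$. Its total Chern class is therefore the pull--back of $c(Z)(1+M)(1+2M)^{-1}$. This gives
$$
K_X=\pi^*(K_Z+M),\qquad c_2(X)=\pi^*\big(c_2(Z)+K_ZM+2M^2\big).
$$
Now apply Corollary \ref{cor:bound}, recalling that $\pi$ has degree $2$.
\end{proof}

\section{Construction of nodal surfaces}\label{sec:constr}

\subsection{Pencils with normal crossings} Let $Z$ be a smooth projective threefold, $M$ a line bundle on $Z$, and $F,G\in H^0(Z,2M)$. We assume that:
\begin{itemize}
\item[(a)] the divisor $FG=0$ is reduced with simple normal crossings;
\item[(b)] on the complement of this divisor, the critical points of $F/G$ with critical value $1$ are non--degenerate.
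\end{itemize}
Let $t$ be the number of triple points of the divisor $FG=0$ lying on the curve $F=G=0$, and let $s$ be the number of critical points in (b).

\begin{proposition}\label{prop:pencil}
For general $\lambda\in\mathbb C$, the double cover $\pi:X\to Z$ with equation $w^2=\lambda F+(1-\lambda)G$ is smooth. The surface $S\in|2\pi^*M|$ cut out on $X$ by $F=G$ is $(t+2s)$--nodal.
\end{proposition}

\begin{proof}
Let $p$ be a point of the base curve $F=G=0$, and trivialize $M$ near $p$. By (a), after exchanging $F$ and $G$ if necessary, there are local coordinates $(x,y,z)$ centered at $p$ such that
$$
(F,G)=(x,z)\qquad\text{or}\qquad(F,G)=(xy,z).
$$
The second case occurs at exactly $t$ points. In both cases the general member of the pencil spanned by $F$ and $G$ is smooth at $p$. It is smooth off the base curve by Bertini's theorem, so $X$ is smooth.

In the total space of $M$, the surface $S$ has equations $w^2=F=G$. In the first case these read $x=z=w^2$, and $S$ is smooth over $p$. In the second case they read $z=w^2=xy$, and $S$ has one node over $p$. Off the base curve, $S$ is an \'etale double cover of the level set $F/G=1$. By (b), this level set has $s$ nodes and no other singular point.
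\end{proof}

\subsection{Functions with critical values in $U$}\label{ssec:functions} Let $y:E\to\PP^1$ be the double cover branched over $U$. We take a ramification point $o$ as the origin of the elliptic curve $E$. Then $y$ is the quotient by $\pm1$ and $y^*\cO_{\PP^1}(1)=\cO_E(2o)$. The next lemma is the classical construction of Latt\`es.

\begin{lemma}\label{lm:lattes}
For every $d\geq2$ there is a map $g:\PP^1\to\PP^1$ of degree $d$ with $2d-2$ simple critical points, all of whose critical values lie in $U$.
\end{lemma}

\begin{proof}
Let $\varphi:E'\to E$ be an isogeny of degree $d$ and let $y':E'\to\PP^1$ be the quotient by $\pm1$. There is a map $g$ of degree $d$ with $g\circ y'=y\circ\varphi$. As $\varphi$ is \'etale, $y\circ\varphi$ has ramification indices at most $2$ and is unramified outside the preimage of $U$. Hence the same is true for $g$. The number of critical points is given by the Riemann--Hurwitz formula.
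\end{proof}

We also need a version in which $\infty$ is a fifth critical value.

\begin{lemma}\label{lm:curves}
For every $n\geq1$ there are a smooth curve $C$ of genus $n+1$ and a map $f:C\to\PP^1$ of degree $4n$, with $f^*\cO_{\PP^1}(1)=\cO_C(2K_C)$, such that each fibre over $U\cup\{\infty\}$ consists of $2n$ simple critical points and $f$ has no other critical point.
\end{lemma}

\begin{proof}
Let $C_0$ be the curve of genus $2$ with equation $v^2=(u^2+2)(u^4+2u^2+2)$ and set $f_0=1+u^2$. The function $u$ defines the canonical pencil, so $f_0$ has degree $4$ and its fibres are bicanonical divisors. The map $u\mapsto1+u^2$ is branched over $1$ and $\infty$, and $u:C_0\to\PP^1$ is unramified over the corresponding points $u=0,\infty$. Since $v^2=(f_0+1)(f_0^2+1)$, the six Weierstrass points lie in pairs over $-1$ and $\pm\sqrt{-1}$. This settles the case $n=1$. For general $n$, compose $f_0$ with a connected \'etale cover $C\to C_0$ of degree $n$.
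\end{proof}

\subsection{Symmetric products}\label{ssec:sym} Let us view $\PP^3=\Sym^3\PP^1$ as the space of binary cubic forms $q$ up to a scalar. Let $g$ be as in Lemma \ref{lm:lattes}. Since $0,\infty\notin U$, it has $d$ distinct zeros $\alpha_1,\ldots,\alpha_d$ and $d$ distinct poles $\beta_1,\ldots,\beta_d$. We represent these points by vectors of $\mathbb C^2$ and consider the forms of degree $d$ on $\PP^3$
$$
F(q)=\prod_{j=1}^dq(\alpha_j),\qquad G(q)=\prod_{j=1}^dq(\beta_j).
$$
Factoring $q$ into linear forms, one sees that, after multiplying $G$ by a constant,
\begin{equation}\label{eq:product}
\frac{F(q)}{G(q)}=g(a_1)g(a_2)g(a_3),
\end{equation}
where $a_1,a_2,a_3$ are the roots of $q$.

\begin{lemma}\label{lm:sym}
(i) The divisor $FG=0$ is reduced with simple normal crossings, and $d^2(d-1)$ of its triple points lie on $F=G=0$.

(ii) Off this divisor, $F/G$ has exactly $\binom{2d-2}3$ critical points. They are non--degenerate and their critical values lie in $U$.
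\end{lemma}

\begin{proof}
(i) Evaluations at four distinct points of $\PP^1$ are linearly independent on cubic forms. So $FG=0$ is a union of $2d$ planes, any four of which are independent. The triple points in question lie on two planes of $F=0$ and one of $G=0$, or vice versa. Their number is $2d\binom d2=d^2(d-1)$.

(ii) Let $q$ be a point off the divisor, with distinct roots $b_i$ of multiplicities $e_i$. Choose a disc $\Delta_i$ with coordinate $z_i$ centered at $b_i$, on which
$$
\log g=\sum_{k\geq0}c_{ik}z_i^k.
$$
A neighborhood of $q$ is $\prod_i\Sym^{e_i}\Delta_i$. Let $p_{ik}$ be the $k$--th power sum on the $i$--th factor. The functions $p_{ik}$ with $1\leq k\leq e_i$ are local coordinates at $q$. For $k>e_i$ the function $p_{ik}$ is a polynomial in these coordinates with no constant or linear term, because it is weighted homogeneous of weight $k$. By \eqref{eq:product},
$$
\log(F/G)=\text{const}+\sum_i\sum_{k\geq1}c_{ik}p_{ik}.
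$$
Hence $q$ is critical if and only if $c_{ik}=0$ whenever $1\leq k\leq e_i$.

The critical points of $g$ are simple, so $c_{i1}$ and $c_{i2}$ never vanish together. Therefore $q$ is critical if and only if its roots are three distinct critical points of $g$. In this case the quadratic part of $\log(F/G)$ is $\sum_{i=1}^3c_{i2}z_i^2$, which is non--degenerate. The critical value is a product of three elements of the group $U$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Products of three curves} We begin with the exact results.

\begin{theorem}\label{thm:curves}
For all integers $g_1,g_2,g_3\geq2$ there are smooth curves $C_i$ of genus $g_i$ such that $X=C_1\times C_2\times C_3$ satisfies
$$
\mu(X,2K_X)=m(X,2K_X)=224\,(g_1-1)(g_2-1)(g_3-1).
$$
\end{theorem}

\begin{proof}
Set $n_i=g_i-1$ and $N=n_1n_2n_3$. On a product of three curves of these genera one has $c_2(X)=\frac12K_X^2$ and $K_X^3=48N$. So \eqref{eq:m} gives
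$$
m(X,2K_X)=\frac49\Big(\frac32+9\Big)K_X^3=224N.
$$
By Corollary \ref{cor:bound}, it suffices to exhibit a $224N$--nodal bicanonical surface.

Let $f_i:C_i\to\PP^1$ be given by Lemma \ref{lm:curves} with $n=n_i$. Write $f_i=a_i/b_i$, where $a_i,b_i\in H^0(C_i,2K_{C_i})$ have no common zero. Then $a_i$ has $4n_i$ simple zeros and $b_i$ has $2n_i$ double zeros. Consider the surface $S\in|2K_X|$ with equation
$$
a_1a_2a_3=b_1b_2b_3,
$$
and let $p=(p_1,p_2,p_3)\in S$.

Suppose first that the two sides do not vanish at $p$. Then $S$ has the local equation $\sum_i\log f_i=0$, for suitable branches of the logarithms. It is singular at $p$ if and only if each $p_i$ is a critical point of $f_i$, and then $p$ is a node because these critical points are simple. There are $16$ triples in $U^3$ with product $1$, and each of them is the image of $8N$ points of $X$. This gives $128N$ nodes.

Suppose now that both sides vanish at $p$. Up to reordering, $f_1(p_1)=0$ and $f_3(p_3)=\infty$. In local coordinates $z_i$ centered at $p_i$, and up to a unit on one side, the equation of $S$ is
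$$
\begin{array}{ll}
z_1=z_3^2&\text{if } f_2(p_2)\neq0,\infty,\\[2pt]
z_1=z_2^2z_3^2&\text{if } f_2(p_2)=\infty,\\[2pt]
z_1z_2=z_3^2&\text{if } f_2(p_2)=0.
\end{array}
$$
The point $p$ is smooth in the first two cases and is a node in the third. Taking into account the three possible positions of the pole, we get $3\cdot4\cdot4\cdot2\,N=96N$ further nodes. So $S$ is $224N$--nodal.
\end{proof}

\begin{remark}
The line bundle $2K_X$ is very ample as soon as all the $g_i$ are at least $3$. Since $\dim|2K_X|=27N-1$, the number of nodes is more than eight times the dimension of the linear system.
\end{remark}

\begin{remark}
By Remark \ref{rem:ball}, the surface $S$ is a ball quotient. The functions $x_i=f_i^4$ map it onto the sextic del Pezzo surface $x_1x_2x_3=1$ in $(\PP^1)^3$. The ramification index is $8$ over the six boundary curves and $2$ over the three curves $x_i=1$. These are the indices of the orbifold with weights $\frac18(2,2,2,5,5)$ in \cite{DM}.
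\end{remark}

\subsection{Double covers of abelian threefolds} Let $E$ be the elliptic curve of \S\ref{ssec:functions}, and let $\Theta=\cO_E(o)\boxtimes\cO_E(o)\boxtimes\cO_E(o)$ be the product principal polarization on $E^3$.

\begin{theorem}\label{thm:abelian}
Let $Z\to E^3$ be an isogeny of degree $N$ and let $M$ be the pull--back of $\Theta$. There is a smooth double cover $\pi:X\to Z$, branched along a member of $|2M|$, such that
$$
\mu(X,2\pi^*M)=m(X,2\pi^*M)=80N.
$$
\end{theorem}

\begin{proof}
Since $M^3=6N$, Lemma \ref{lm:chern} gives the upper bound $\frac{40}3M^3=80N$.

Write $y=a/b$, with $a,b\in H^0(E,\cO_E(2o))$, and let $a_i,b_i$ be the pull--backs of $a,b$ from the $i$--th factor of $E^3$. Set $F=a_1a_2a_3$ and $G=b_1b_2b_3$. The section $ab$ has four simple zeros, so $FG=0$ is a reduced divisor with simple normal crossings and $64$ triple points. Of these, $8$ lie off $F=0$ and $8$ lie off $G=0$, so $t=48$. The function $y$ has one simple critical point over each element of $U$ and no other. Hence $F/G=y_1y_2y_3$ has $s=16$ critical points with value $1$, and they are non--degenerate.

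Pulling back to $Z$ preserves conditions (a) and (b) and multiplies $t$ and $s$ by $N$. Proposition \ref{prop:pencil} then gives a nodal surface with $48N+32N=80N$ nodes.
\end{proof}

\subsection{Double solids} A {\it double solid} is a double cover $\pi:X\to\PP^3$, and we write $\cO_X(d)=\pi^*\cO_{\PP^3}(d)$. Smooth double solids are simply connected and have Picard number one.

\begin{theorem}\label{thm:solids}
For every even $d\geq4$ there is a smooth double solid $X$, branched along a surface of degree $d$, such that
$$
\frac{(d-1)(5d^2-7d+6)}3\leq\mu(X,\cO_X(d))\leq m(X,\cO_X(d))=\frac{d(15d^2-24d+8)}9.
$$
In particular $\mu(X,\cO_X(d))=\frac53d^3+O(d^2)$, and Miyaoka's bound is asymptotically sharp for these threefolds.
\end{theorem}

\begin{proof}
Take $Z=\PP^3$ and $M=\cO_{\PP^3}(d/2)$. Since $d\geq4$, the class $K_Z+3M$ is ample, and Lemma \ref{lm:chern} gives the upper bound.

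Let $F,G$ be the forms of \S\ref{ssec:sym}. By Lemma \ref{lm:sym}(ii) there is a $c\in U$ such that at least $\frac14\binom{2d-2}3$ critical points of $F/G$ have value $c$. By the same lemma, the pair $(F,cG)$ satisfies (a) and (b), with $t=d^2(d-1)$. Proposition \ref{prop:pencil} gives a smooth double solid $X$ and a nodal surface in $|\cO_X(d)|$ with at least
$$
d^2(d-1)+\frac12\binom{2d-2}3=\frac{(d-1)(5d^2-7d+6)}3
$$
nodes.
\end{proof}

\begin{corollary}\label{cor:any}
Let $Y$ be a smooth projective threefold and $A$ an ample, globally generated line bundle on $Y$. For every even $d\geq 4$ there is a smooth double cover $\pi:X_d\to Y$, branched along a member of $|dA|$, such that both $\mu(X_d,d\pi^*A)$ and $m(X_d,d\pi^*A)$ equal $\frac53A^3d^3+O(d^2)$ as $d\to\infty$.
\end{corollary}

\begin{proof}
For large $d$, Lemma \ref{lm:chern} applies with $M=\frac d2A$. It gives the estimate for $m$ and the upper bound for $\mu$.

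Let $S\subset X$ be the nodal surface constructed in Theorem \ref{thm:solids}. Four general sections of $A$ define a finite morphism $Y\to\PP^3$ of degree $A^3$, which we compose with a general projectivity. By Kleiman's transversality theorem, the fibre products
$$
X_d=Y\times_{\PP^3}X\qquad\text{and}\qquad Y\times_{\PP^3}(S\setminus\Sing S)
$$
are smooth. Moreover $Y\to\PP^3$ is \'etale over the images of the nodes of $S$. So $Y\times_{\PP^3}S$ is a nodal surface in $|d\pi^*A|$ with $A^3$ times as many nodes as $S$.
\end{proof}

\begin{remark}
The constant $\frac53$ comes from Theorem \ref{thm:abelian}. With $E'$ as in the proof of Lemma \ref{lm:lattes}, the natural map $(E')^3\to\Sym^3\PP^1$ has degree $48$. It pulls back the pencil of \S\ref{ssec:sym} to the pencil used in Theorem \ref{thm:abelian}, with $N=d^3$, and $80/48=5/3$.
\end{remark}

\section{Complete intersections in $\PP^4$}\label{sec:P4}

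The threefolds of Section \ref{sec:appl} are special in their moduli. We now turn to a general hypersurface $X\subset\PP^4$ of degree $h$. Every surface in $|\cO_X(d)|$ is of the form $X\cap T$, with $T\in|\cO_{\PP^4}(d)|$.

\subsection{Threefolds with a nodal section}

\begin{definition}
Let $\cT_k\subset|\cO_{\PP^4}(d)|$ be the constructible set of hypersurfaces whose general hyperplane section is $k$--nodal. If $\cT_k\neq\emptyset$, we set $n_k(d)=\dim\cT_k$.
\end{definition}

By taking cones one sees that $\cT_k\neq\emptyset$ if and only if there is a $k$--nodal surface of degree $d$ in $\PP^3$.

\begin{lemma}\label{lm:curve}
Let $X$ be a smooth hypersurface of degree $h\geq1$, and let $T\in|\cO_{\PP^4}(d)|$ be such that $S=X\cap T$ is a nodal surface. Then $\dim\Sing T\leq1$. If the one--dimensional part $\Gamma$ of $\Sing T$ has degree $k$, then $T\in\cT_k$ and exactly $hk$ nodes of $S$ lie on $\Gamma$. At all but finitely many points of $\Gamma$, the threefold $T$ has local equation $x^2+y^2+z^2=0$.
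\end{lemma}

\begin{proof}
The set $X\cap\Sing T$ is contained in $\Sing S$, so it is finite and $\dim\Sing T\leq1$. Let $p\in X\cap\Gamma$. Since $p$ is a node of $S$, the Morse lemma with parameters gives local coordinates in which $X$ is $u=0$ and $T$ is $x^2+y^2+z^2+\phi(u)=0$. The singularity of $T$ at $p$ is not isolated, so $\phi=0$. Thus $\Gamma$ is smooth and transverse to $X$ at $p$, and $X\cap\Gamma$ consists of $hk$ points.

Every component of $\Gamma$ meets $X$. Hence the Hessian of a local equation of $T$ has rank $3$ at all but finitely many points of $\Gamma$, and at these points $T$ has the stated form. By Bertini's theorem, $T\in\cT_k$.
\end{proof}

Taking $h=1$, we see that this description applies to every $T\in\cT_k$.

We will use two standard facts on a finite set $P\subset\PP^4$. Its Hilbert function is strictly increasing until it reaches the value $|P|$. If $P$ imposes independent conditions on forms of degree $d$, then $\cI_P(d+1)$ is globally generated, by Castelnuovo--Mumford regularity.

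\subsection{The non--empty Severi varieties}

\begin{theorem}\label{thm:general}
Let $X\subset\PP^4$ be a general hypersurface of degree $h\geq5d$. Then $V_\delta^{X,|\cO_X(d)|}$ is non--empty if and only if
$$
hk\leq\delta\leq hk+n_k(d)
$$
for some $k$ with $\cT_k\neq\emptyset$.
\end{theorem}

\begin{proof}
{\bf \em Step 1: the condition is sufficient.} Write $\delta=hk+r$, with $0\leq r\leq n_k(d)$. Let $\cT\subset\cT_k$ be a smooth locally closed subvariety of dimension $n_k(d)$, and let $T\in\cT$ have equation $G=0$. The tangent space to $\cT$ at $T$ is a subspace $W\subset H^0(T,\cO_T(d))$. Since $T$ is reduced, we can choose a set $P=\{p_1,\ldots,p_r\}$ of smooth points of $T$ imposing independent conditions on $W$, and hence on all forms of degree $d$. As $h\geq2d+2$, the sheaf $\cI_P^2(h)$ is globally generated.

Let $X_0$ have equation $F=AG+B=0$, where $A$ is a general form of degree $h-d$ and $B\in H^0(\cI_P^2(h))$ is general. At $p_i$ the hypersurface $X_0$ is smooth, because $A(p_i)\neq0$. The surface $X_0\cap T$ has a node there, because the quadratic part of $B|_T$ is general. The linear system in which $X_0$ moves has no base point off $P$. By Bertini's theorem and Lemma \ref{lm:curve}, $X_0$ is smooth, and the remaining singularities of $X_0\cap T$ are $hk$ nodes on the singular curve of $T$.

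Now let $(X',T')$ be close to $(X_0,T)$, with $T'\in\cT$ and with equations $F',G'$. In an affine chart containing $P$, the function $F'|_{T'}$ has a unique critical point near $p_i$. Let $v_i(F',G')$ be its critical value. The differential of $v_i$ at $(F,G)$ is
$$
(\dot F,\dot G)\longmapsto\dot F(p_i)-A(p_i)\dot G(p_i).
$$
By the choice of $P$, the differential of $(v_1,\ldots,v_r)$ in the directions of $\cT$ is surjective. By the implicit function theorem, for every $X'$ near $X_0$ there is a $T'\in\cT$ near $T$ with $v_1=\cdots=v_r=0$.

The surface $X'\cap T'$ is a small deformation of a $\delta$--nodal surface, so it is nodal with at most $\delta$ nodes. It has $r$ nodes at smooth points of $T'$ and, by Lemma \ref{lm:curve}, $hk$ nodes on the singular curve of $T'$. So it is $\delta$--nodal. The set of $X'$ with $V_\delta^{X',|\cO_{X'}(d)|}\neq\emptyset$ is constructible and contains a Euclidean open set. Hence it contains the general hypersurface.
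\smallskip

{\bf \em Step 2: the condition is necessary.} Suppose that $V_\delta^{X,|\cO_X(d)|}\neq\emptyset$ for general $X$. By Lemma \ref{lm:curve}, there are an integer $k$ and a smooth irreducible locally closed set
$$
J\subset|\cO_{\PP^4}(h)|\times\cT_k,
$$
dominating the first factor, whose points are pairs $(X,T)$ with $X$ smooth and $X\cap T$ $\delta$--nodal. After shrinking $J$, we may assume that the number of nodes of $X\cap T$ at smooth points of $T$ is constant on $J$.

Fix a general pair $(X,T)\in J$, with equations $F,G$. Let $\Sigma'$ be the set of nodes of $X\cap T$ at which $T$ is smooth. Let $\Sigma''$ be the set of nodes which are isolated singular points of $T$. By Lemma \ref{lm:curve}, the set $\Sigma=\Sigma'\cup\Sigma''$ has $r=\delta-hk$ elements. We must show that $r\leq n_k(d)$.

As $\delta$ is constant on $J$, the nodes move holomorphically with the pair. Represent $p\in\Sigma'$ by a vector of $\mathbb C^5$, so that $dF_p=c_p\,dG_p$ for some $c_p\neq0$. Differentiating the equations $F(p)=G(p)=0$ along $J$, we find
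\begin{equation}\label{eq:tangent}
\dot F(p)=c_p\,\dot G(p)\qquad(p\in\Sigma')
\end{equation}
for every tangent vector $(\dot F,\dot G)$ to $J$.

\begin{claim}\label{cl:indep}
The set $\Sigma$ imposes independent conditions on forms of degree $h$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:indep}]
By generic smoothness, every form of degree $h$ occurs as $\dot F$ in \eqref{eq:tangent}. So the value at $h$ of the Hilbert function of $\Sigma'$ is at most its value at $d$. Since $h>d$, the set $\Sigma'$ imposes independent conditions in degree $d$. It follows that some form $Q$ of degree $d+1$ vanishes on $\Sigma'$ and at no point of $\Sigma''$.

Let $\mathfrak b$ be the ideal sheaf generated by the partial derivatives of $G$, and let $\mathcal J$ be the multiplier ideal of $\mathfrak b^4$. As $\PP^4$ has dimension $4$, the zero set of $\mathcal J$ is exactly $\Sing T$. The sheaf $\mathfrak b(d-1)$ is globally generated, so Nadel's vanishing theorem (see \cite[Corollary 9.4.15]{Laz}) gives $H^1(\PP^4,\mathcal J(e))=0$ whenever $e+5>4(d-1)$. This applies to $e=h-d-1$. The points of $\Sigma''$ are connected components of the zero set of $\mathcal J$, so they impose independent conditions in degree $h-d-1$.

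To interpolate given values on $\Sigma$ in degree $h$, we can therefore interpolate first on $\Sigma'$ and then correct the values on $\Sigma''$ by a multiple of $Q$.
\end{proof}

Let $J_T$ be the fibre of $J\to\cT_k$ over $T$. It is smooth at the general pair $(X,T)$, and
$$
\dim_{(X,T)} J_T\geq\dim|\cO_{\PP^4}(h)|-n_k(d).
$$
Let $(\dot F,0)$ be a tangent vector to $J_T$. By \eqref{eq:tangent}, $\dot F$ vanishes on $\Sigma'$. When $X$ moves in $J_T$, the nodes in $\Sigma'$ stay at smooth points of $T$. The number of nodes at smooth points is constant, so the nodes in $\Sigma''$ stay in $\Sing T$. Being isolated there, they do not move, and $\dot F$ vanishes on $\Sigma''$ too. By Claim \ref{cl:indep},
$$
\dim_{(X,T)} J_T\leq\dim|\cO_{\PP^4}(h)|-r.
$$
Hence $r\leq n_k(d)$, as required.
\end{proof}

\begin{corollary}\label{cor:general}
Let $X\subset\PP^4$ be a general hypersurface of degree $h\geq\binom{d+4}4$. Then
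$$
\mu(X,\cO_X(d))=h\,\mu(d)+n_{\mu(d)}(d).
$$
\end{corollary}

\begin{proof}
One has $h\geq5d$ and $0\leq n_k(d)\leq\binom{d+4}4-1<h$. So the largest of the numbers $hk+n_k(d)$ is the one with $k=\mu(d)$.
\end{proof}

\begin{remark}
For $d=2$, the set $\cT_1$ consists of the quadrics of rank $3$, and $n_0(2)=14$, $n_1(2)=11$. So, on a general hypersurface of degree $h\geq10$, there is a $\delta$--nodal quadric section if and only if $\delta\leq14$ or $h\leq\delta\leq h+11$. In general, if $d\geq2$ and $h>\binom{d+4}4$, then $V_{h-1}^{X,|\cO_X(d)|}$ is empty whereas $V_h^{X,|\cO_X(d)|}$ is not. For fixed $d$, the number in Corollary \ref{cor:general} is linear in $h$, while Miyaoka's bound is cubic in $h$.
\end{remark}

\end{document}
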